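\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{Shortest $(A+B)$-path packing in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hirai and Namba gave a randomized $n^{O(k)}$ time algorithm for the shortest perfect $(A+B)$-path packing problem in an undirected graph with $n$ nodes and $k=|A|+|B|$ terminals. We give a randomized algorithm that uses $2^k n^{O(1)}$ time and polynomial space. The problem is therefore randomized fixed-parameter tractable. In place of a hafnian modulo a power of two, we use a Jacobian determinant in characteristic two, evaluated at the solution of a system of cubic equations. We also give two limits to further improvement. Any base smaller than $2$, even for $|B|=2$ or for $|A|=|B|$, would give a base smaller than $2$ for Set Cover with sets of unrestricted size. With three terminal sets instead of two, the problem is W[1]-hard.

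\vspace{4mm}
\noindent\textbf{Keywords:} shortest disjoint paths, fixed-parameter tractability, Jacobian, randomized algorithm
\end{abstract}

\section{Introduction}
The input to the {\em shortest perfect $(A+B)$-path packing problem} is an undirected graph $G=(V,E)$ with disjoint sets $A,B\subseteq V$ of even size, whose nodes are called {\em terminals}. An {\em $A$-path} joins two different nodes of $A$, and a {\em $B$-path} joins two different nodes of $B$. A {\em perfect $(A+B)$-path packing} consists of $|A|/2$ $A$-paths and $|B|/2$ $B$-paths, all node-disjoint. The task is to find one of minimum {\em size}, that is, with the fewest edges. Throughout, $n:=|V|$ and $k:=|A|+|B|$.

The case $|A|=|B|=2$ is the shortest two disjoint paths problem, which Bj\"orklund and Husfeldt \cite{BH} solved in randomized polynomial time. Hirai and Namba introduced the general problem, showed that it is NP-hard, and proved the following.

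\begin{theo}[\cite{HN}]\label{theo:HN}
A shortest perfect $(A+B)$-path packing can be found by a randomized algorithm in $n^{O(k)}$ time.
\end{theo}

As far as we know, all later algorithms for general graphs also have $k$ in the exponent of $n$. The two obvious ways to remove it both lead to hard problems. The proof of Theorem~\ref{theo:HN} computes hafnians modulo $2^{k/2+1}$, and already the permanent modulo $2^k$ is $\oplus$W[1]-hard \cite{CX}. If we instead guess how the terminals are paired, we get the shortest disjoint paths problem, which is W[1]-hard \cite{BNRZ}. Our main result is that $k$ can nevertheless be removed from the exponent.

\begin{theo}\label{theo:main}
A shortest perfect $(A+B)$-path packing can be found by a randomized algorithm in $2^{k}n^{O(1)}$ time and polynomial space.
\end{theo}

Thus randomized polynomial time extends from a fixed number of terminals to $O(\log n)$ terminals. More generally, $A$ and $B$ may be arbitrarily large if we ask for only $k/2$ paths (Theorem~\ref{theo:numbers}).

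The base $2$ cannot be lowered without lowering the base of the classical $2^N$ bound for Set Cover on $N$ elements (Theorem~\ref{theo:cover}). The number of terminal sets cannot be raised from two to three unless W[1] has randomized fixed-parameter algorithms (Theorem~\ref{theo:three}). We do not obtain a deterministic fixed-parameter algorithm, and leave its existence open.

The proof of Theorem~\ref{theo:main} has two steps. On any path, the number of edges plus the number of inner nodes is odd. We use this to write a generating function of the packings, in characteristic two, as one multilinear coefficient of a polynomial with a variable for each node. A change of variables then eliminates all variables except the $k$ that belong to the terminals.

\paragraph{Related work}
For $B=\emptyset$ the problem reduces to weighted matching by Gallai's construction \cite{Gallai}. For planar graphs of maximum degree three, Bj\"orklund and Husfeldt \cite{BHplanar} replaced the hafnian by Pfaffians and obtained a deterministic algorithm that is single-exponential in $k$. Chakraborty and Datta \cite{CD} placed the problem in randomized NC for fixed $k$, also when a prescribed number of paths must join $A$ to $B$. Zhao and Xiao \cite{ZX} recently solved the shortest disjoint paths problem deterministically for any fixed number of pairs. Applied to every pairing, their algorithm solves our problem in $n^{2^{O(k^2)}}$ time. For the related shortest even directed cycle problem, Chen et al.\ \cite{CCLMW} replaced the characteristic-four computation of \cite{BHKaski} by one in characteristic two.

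Our elimination formula is a characteristic-two analogue of the Lagrange--Good inversion formula \cite{Good}; see also \cite{Abd}. Cancelling a cycle against its reverse, and extracting a coefficient by inclusion--exclusion, are standard devices \cite{Bj,Wa}.

\paragraph{Organization}
Section~2 proves the elimination formula and derives Theorem~\ref{theo:main}. Section~3 gives the reductions from Set Cover, extends the algorithm to other packing problems, and proves hardness for three terminal sets.

\section{Algorithm}
All rings in this section are commutative and satisfy $1+1=0$. For variables $z_v$ $(v\in V)$ and $S\subseteq V$, we write $z_S$ for the tuple $(z_v)_{v\in S}$ and $z^S$ for the monomial $\prod_{v\in S}z_v$. The coefficient of this monomial in a polynomial $p$ is denoted by $[z^S]\,p$.

\subsection{Computing Multilinear Coefficients}
Let $K$ be a ring, and let $x\in K$ satisfy $x^{L+1}=0$. Let $V$ be the disjoint union of finite sets $T$ and $U$. Consider a polynomial $g\in K[z_V]$ and polynomials
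\begin{equation}\label{eq:form}
f_v=z_v+x\varphi_v\qquad(v\in U),
\end{equation}
where each $\varphi_v\in K[z_V]$ has constant term zero. Let $J:=(\partial f_v/\partial z_u)_{v,u\in U}$ be the Jacobian matrix. Define $\zeta^{(i)}\in K[z_T]^U$ by
\begin{equation}\label{eq:iter}
\zeta^{(0)}_v:=0,\qquad \zeta^{(i+1)}_v:=x\varphi_v(z_T,\zeta^{(i)}).
\end{equation}
Put $\zeta:=\zeta^{(L)}$ and
\[
\Phi:=g(z_T,\zeta)\,\det J(z_T,\zeta)\ \in K[z_T].
\]

\begin{theo}\label{theo:elim}
For every $S\subseteq T$,
\[
[z^{S\cup U}]\Big(g\prod_{v\in U}f_v\Big)=[z^S]\,\Phi .
\]
\end{theo}

\begin{proof}
If two points are congruent modulo $x^i$, then so are the values of $\varphi_v$ at them. By induction, $\zeta^{(i+1)}\equiv\zeta^{(i)}$ modulo $x^{i+1}$. Hence $\zeta^{(L+1)}=\zeta^{(L)}$, which means that $f_v(z_T,\zeta)=0$ for all $v\in U$. Induction also shows that every $\zeta_v$ has constant term zero.

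Put $\xi_u:=z_u-\zeta_u$ for $u\in U$, and let $I$ be the ideal of $K[z_V]$ generated by the $\xi_u$. Substituting $z_u=\zeta_u+\xi_u$ and expanding, we get
\[
g\equiv g(z_T,\zeta)\pmod I,\qquad
f_v\equiv\sum_{u\in U}J_{vu}(z_T,\zeta)\,\xi_u\pmod{I^2}.
\]
Consequently
\begin{equation}\label{eq:taylor}
g\prod_{v\in U}f_v\equiv g(z_T,\zeta)\prod_{v\in U}\sum_{u\in U}J_{vu}(z_T,\zeta)\,\xi_u\pmod{I^{|U|+1}}.
\end{equation}

Now pass to the quotient of $K[z_V]$ by all squares $z_v^2$ $(v\in V)$. This does not affect the coefficients of multilinear monomials. Squaring is additive in characteristic two, so every polynomial with constant term zero has square zero in the quotient. In particular $\xi_u^2=0$.

This has two consequences. First, $I^{|U|+1}$ vanishes, so (\ref{eq:taylor}) becomes an equality. Second, the product of sums in (\ref{eq:taylor}) equals $\prod_u\xi_u$ times the permanent of $J(z_T,\zeta)$, and in characteristic two the permanent is the determinant. In the quotient we therefore have
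\[
g\prod_{v\in U}f_v=\Phi\prod_{u\in U}(z_u-\zeta_u).
\]
Neither $\Phi$ nor $\zeta$ involves the variables $z_U$. Hence the coefficient of $z^{S\cup U}$ on the right is $[z^S]\,\Phi$.
\end{proof}

The remaining variables are handled by inclusion--exclusion. Let $\chi_Y\in\{0,1\}^T$ be the indicator vector of $Y\subseteq T$, and let $\varepsilon$ be a new variable.

\begin{lem}\label{lem:sieve}
For every $p\in K[z_T]$, we have $[z^T]\,p=[\varepsilon^{|T|}]\sum_{Y\subseteq T}p(\varepsilon\chi_Y)$.
\end{lem}

\begin{proof}
Only monomials of degree $|T|$ contribute to the right-hand side. Such a monomial, with variable set $S$, is counted $2^{|T|-|S|}$ times. This number is even unless the monomial is $z^T$, which is counted once.
\end{proof}

\subsection{Perfect $(A+B)$-Path Packing via Jacobian}\label{sec:algo}
Let $G=(V,E)$ be a simple graph with $m$ edges. Put $T:=A\cup B$ and $U:=V\setminus T$. We allow edge lengths $w(e)\in\{1,\dots,W\}$, in which case the size $w(\cP)$ of a packing $\cP$ is the total length of its edges. Every size is less than $L:=nW$.

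\paragraph{Polynomials $f_v$ and $g$.}
Let $K$ and $x$ be as above. Choose a multiple $y_e\in K$ of $x$ for each edge $e$, and an element $q_s\in K$ for each terminal $s$. For $v\in V$, put
\[
\lambda_v:=\sum_{u}y_{uv}z_u,\qquad
\mu_v:=\sum_{\{u,u'\}}y_{uv}y_{u'v}z_uz_{u'},
\]
where the sums are over the neighbors of $v$ and over the unordered pairs of distinct neighbors of $v$, respectively. Define
\begin{equation}\label{eq:fg}
f_v:=z_v+\lambda_v+z_v\mu_v\quad(v\in U),\qquad
g:=\prod_{uv\in E}(1+y_{uv}z_uz_v)\prod_{s\in T}(1+q_sz_s\lambda_s).
\end{equation}
The $f_v$ have the form (\ref{eq:form}). From now on, $\Phi$ is the polynomial associated with (\ref{eq:fg}).

For $S\subseteq T$, an {\em $S$-packing} is a set of $|S|/2$ node-disjoint paths whose ends are the nodes of $S$ and whose inner nodes lie in $U$. For a path, packing or matching $Q$, let $y(Q)$ be the product of $y_e$ over its edges. For an $S$-packing $\cP$, put
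\[
h_{\cP}:=\sum_M y(M)^2,
\]
where $M$ runs over all matchings, including the empty one, of the subgraph induced by the nodes of $U$ not on $\cP$.

\begin{lem}\label{lem:gen}
For every $S\subseteq T$,
\[
[z^S]\,\Phi=\sum_{\cP}\,y(\cP)\,h_{\cP}\prod_{st}(1+q_s+q_t),
\]
where the sum is over all $S$-packings and the product is over the pairs $st$ of ends of the paths in $\cP$.
\end{lem}

\begin{proof}
By Theorem~\ref{theo:elim}, it suffices to compute $[z^{S\cup U}](g\prod_vf_v)$. We expand the product by choosing one term from each factor, and record the choices in a {\em drawing} on $V$ as follows.
\begin{center}
\begin{tabular}{lll}
\hline
factor & term & what is drawn\\
\hline
$f_v$ & $z_v$ & nothing; $v$ is called {\em idle}\\
$f_v$ & $y_{uv}z_u$ & the arc $u\to v$\\
$f_v$ & $y_{uv}y_{u'v}z_vz_uz_{u'}$ & the arcs $u\to v$, $u'\to v$ and a mark on $v$\\
$1+y_{uv}z_uz_v$ & $y_{uv}z_uz_v$ & an undirected edge $uv$ with a mark on it\\
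$1+q_sz_s\lambda_s$ & $q_sy_{us}z_sz_u$ & the arc $u\to s$ and a mark on $s$\\
\hline
\end{tabular}
\end{center}
Nothing is drawn for a term $1$. The drawing determines the choices.

We call arcs and marked edges {\em links}. We say that an arc {\em leaves} its tail and that a marked edge {\em leaves} both its ends. The exponent of $z_v$ in the chosen product is the number of links leaving $v$, plus one if $v$ is idle or marked. Hence a drawing contributes to $z^{S\cup U}$ exactly when the following hold.
\begin{itemize}
\item[(i)] Each $v\in U$ is isolated, or is unmarked with one entering arc and one leaving link, or is marked with two entering arcs and no leaving link.
\item[(ii)] Each $s\in S$ is unmarked with no entering arc and one leaving link, or is marked with one entering arc and no leaving link.
\item[(iii)] Each $s\in T\setminus S$ is isolated.
\end{itemize}
Apart from isolated nodes, the underlying multigraph of such a drawing is a disjoint union of an $S$-packing and cycles in $U$. A cycle may have two links, if an edge of $G$ is drawn twice.

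Consider one of these paths or cycles. Each unmarked node is left once, and no marked node is left. Each arc leaves one node, and each marked edge leaves two. Counting in both ways gives
\[
\#\text{marks}=\#\text{nodes}-\#\text{links}.
\]
So a cycle has no mark, and by (i) it is a directed cycle. A path has exactly one mark. Following the path from its ends and using (ii) and (i), we see that all its arcs point towards the mark. Conversely, directing each cycle and placing one mark on any node or edge of each path gives exactly one drawing satisfying (i)--(iii).

Fix the underlying multigraph. The sum over its drawings is a product over its components. A cycle with at least three links has two directions and contributes $0$. A doubled edge $e$ has one drawing and contributes $y_e^2$. On a path $P$ with ends $s,t$ and $\ell$ edges, the mark lies on one of $\ell$ edges, on one of $\ell-1$ inner nodes, on $s$, or on $t$. So $P$ contributes
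\[
(2\ell-1+q_s+q_t)\,y(P)=(1+q_s+q_t)\,y(P).
\]
Summing over all multigraphs proves the lemma.
\end{proof}

We now take $q_s:=0$ for $s\in A$ and $q_s:=1$ for $s\in B$. Then $1+q_s+q_t$ is $1$ for an $A$-path or a $B$-path, and $0$ for a path between $A$ and $B$. Therefore
\begin{equation}\label{eq:Z}
Z:=[z^T]\,\Phi=\sum_{\cP}y(\cP)\,h_{\cP},
\end{equation}
where the sum is over exactly the perfect $(A+B)$-path packings.

\paragraph{Evaluating $\Phi$.}
The polynomial $\Phi$ is too large to write down, but Lemma~\ref{lem:sieve} needs only its values.

\begin{lem}\label{lem:eval}
Let $R$ be a $K$-algebra. The value of $\Phi$ at a point of $R^T$ can be computed with $O(Ln^2+n^3)$ additions and multiplications in $R$.
\end{lem}

\begin{proof}
Evaluation is a ring homomorphism, so we may substitute the point first and then run (\ref{eq:iter}) in $R$. One round replaces $z_v$ by $\lambda_v+z_v\mu_v$, simultaneously for all $v\in U$. Here $\lambda_v$ and $\mu_v$ are the first two elementary symmetric functions of the elements $y_{uv}z_u$, so they take $O(n)$ operations. The $L$ rounds thus take $O(Ln^2)$ operations.

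For distinct $u,v\in U$ we have
\[
J_{vv}=1+\mu_v,\qquad
J_{vu}=\begin{cases}y_{uv}\big(1+z_v(\lambda_v-y_{uv}z_u)\big)&\text{if }uv\in E,\\0&\text{otherwise.}\end{cases}
\]
Hence $g$ and $J$ can be evaluated with $O(n^2)$ further operations. The matrix $J$ is congruent to the identity modulo $x$, and remains so during Gaussian elimination. Each pivot is therefore $1+b$ with $b^{L+1}=0$, and has inverse $1+b+\dots+b^L$. So the determinant takes $O(n^3+Ln)$ operations.
\end{proof}

\paragraph{Finding a shortest packing.}
We use the Schwartz--Zippel lemma \cite{Schwartz,Zippel}: a nonzero polynomial of degree at most $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\F$ be the smallest field of characteristic two with at least $2n(m+1)$ elements. Put $K:=\F[x]/(x^{L+1})$ and $y_e:=a_ex^{w(e)}$, where the $a_e\in\F$ are independent and uniformly random. By Lemma~\ref{lem:sieve}, we obtain $Z$ from $2^k$ values of $\Phi$ in $R:=K[\varepsilon]/(\varepsilon^{k+1})$. We compute these values one at a time by Lemma~\ref{lem:eval} and keep only their sum. This takes $2^k(nW)^{O(1)}$ time and $(nW)^{O(1)}$ space.

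If there is no perfect $(A+B)$-path packing, then $Z=0$. Otherwise let $w^*<L$ be the minimum size. Since $h_{\cP}\equiv1$ modulo $x$, equation (\ref{eq:Z}) shows that $Z$ has no term of degree below $w^*$, and that
\[
[x^{w^*}]\,Z=\sum_{\cP:\,w(\cP)=w^*}\ \prod_{e\in E(\cP)}a_e .
\]
Different packings have different edge sets. Hence the right-hand side is a nonzero polynomial in the $a_e$, of degree less than $n$. So the lowest degree in $Z$ is $w^*$, except with probability at most $1/(2(m+1))$.

To find a packing, first compute $w^*$. Then go through the edges, and delete an edge permanently if the minimum size without it is still $w^*$. Each test uses fresh random values. With probability at least $1/2$, all $m+1$ computations are correct. In that case the final graph has a packing of size $w^*$, and this packing uses every remaining edge, since an unused edge would have been deleted. So the remaining edges form a shortest packing.

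We check that the output is a perfect $(A+B)$-path packing. Repeating the algorithm $n$ times and keeping the shortest valid output reduces the error probability to $2^{-n}$. The theorem is the case $W=1$.
\end{proof}

For $W=1$, fast polynomial multiplication performs an operation in $R$ in $\tilde O(kn)$ time, where $\tilde O$ hides powers of $\log n$. One computation of the minimum size then takes $\tilde O(2^kkn^4)$ time.

\section{Related Results}

\subsection{Reductions from Set Cover}\label{sec:cover}
In Set Cover we are given a set $X$ of $N$ elements, a family $\cF$ of subsets with union $X$, and an integer $\kappa$ with $1\le\kappa\le N$. The question is whether at most $\kappa$ members of $\cF$ cover $X$. It can be answered in $2^N(N+|\cF|)^{O(1)}$ time; see \cite{BHKoivisto}. Recent preprints \cite{CMZ,KKN} give much faster algorithms when the sets are small, refuting the Set Cover Conjecture. The next theorem places no restriction on the sizes of the sets. For that problem we know of no algorithm with a base below $2$.

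\begin{theo}\label{theo:cover}
Let $1\le c<2$. Suppose that the shortest perfect $(A+B)$-path packing problem has a randomized $c^kn^{O(1)}$ time algorithm on
\begin{itemize}
\item[\rm(1)] the instances with $|B|=2$, or
\item[\rm(2)] the instances with $|A|=|B|$.
\end{itemize}
Then Set Cover has a randomized $c_0^N(N+|\cF|)^{O(1)}$ time algorithm for some $c_0<2$. In case {\rm(1)} one can take $c_0=c$.
\end{theo}

A {\em spare} element is a new element added to $X$ and to every member of $\cF$. Adding one does not change the answer.

\begin{proof}[Proof in case {\rm(1)}]
After adding at most one spare element, we may assume that $N$ is even. Let $\cF_1,\dots,\cF_r$ be all subfamilies of $\cF$ with one or two members, and let $X_i$ be the union of $\cF_i$. Take nodes $v_0,\dots,v_r$. Join $v_{i-1}$ to $v_i$ by two new paths, $Q_i$ of length $N^2$ and $Q_i'$ of length $N^2+|\cF_i|$. Add the elements of $X$ as nodes. For each pair $\{s,t\}\subseteq X_i$, choose a separate inner node of $Q_i$, called a {\em gate}, and join it to $s$ and $t$. Put $A:=X$ and $B:=\{v_0,v_r\}$. We claim that the minimum size of a packing is $rN^2+N+\kappa^*$, where $\kappa^*$ is the minimum size of a cover.

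In any perfect packing the $B$-path avoids $A$, so it uses one of $Q_i,Q_i'$ for each $i$. Let $I$ be the set of indices for which it uses $Q_i'$. The path starting at $s\in A$ next visits a gate that is not on the $B$-path. Hence $s\in X_i$ for some $i\in I$. It follows that $\sum_{i\in I}|\cF_i|\ge\kappa^*$, and the $B$-path has length at least $rN^2+\kappa^*$. Each of the $N/2$ $A$-paths has length at least two.

Conversely, take a minimum cover and assign each element to one set containing it. An even number of sets receive an odd number of elements. Group these sets in pairs, and let every other set form a group by itself. Each group is some $\cF_i$ and receives an even number of elements. Route the $B$-path through $Q_i'$ for these $i$, and through $Q_i$ otherwise. Join the elements of each group in pairs through the gates of its $Q_i$. This packing has the claimed size.
\end{proof}

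For case (2), and again in Section~\ref{sec:other}, we use a grid gadget of the kind found in \cite{Slivkins,BNRZ}. We use polynomially bounded edge lengths, which can be removed by subdividing edges.

A {\em box} of order $D$ has fewer than $D$ rows and fewer than $D$ columns, each numbered from $1$. Row $i$ is a path with nodes at $(0,i),(1,i),\dots,(D,i)$ and edges of length $D+1$. Column $j$ is a path with nodes at $(j,0),(j,1),\dots,(j,D)$ and edges of length $1$. Rows and columns are called {\em lines}, and their {\em first} and {\em last} nodes refer to these orders. For each pair $(i,j)$ we specify whether row $i$ and column $j$ {\em meet}. If they do, their nodes at $(j,i)$ are identified. The lines are otherwise disjoint.

\begin{lem}\label{lem:box}
In a box, a path from the first node of a row to the last node of a possibly different row has length at least $D(D+1)$, with equality only if it is a row. A path between two distinct ends of columns has length at least $D$, with equality only if it is a column.
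\end{lem}

\begin{proof}
A path of the first kind has at least $D$ row edges. If it has no other edge, it stays in one row. A path of the second kind either contains a row edge, of length $D+1$, or stays in one column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cover} in case {\rm(2)}]
Fix a positive integer $d$ with $c_0:=c^{1+6/d}<2$. Add fewer than $d$ new elements, each with its own singleton set, and increase $\kappa$ by their number, so that $\kappa=dr$ for an integer $r\le N/d+1$. Then add at most $2r+3$ spare elements and split the ground set into parts $X_A,X_B$ of equal even size, each with at least $r$ spare elements. Let $\cG$ be the family of unions of between $1$ and $d$ members of $\cF$. The question is now whether $r$ members of $\cG$, with repetition allowed, cover $X_A\cup X_B$.

Put $X_A$ into $A$ and $X_B$ into $B$. We build $r$ {\em slots}, which share only these terminals. Each slot has its own terminals $s_A,t_A\in A$ and $s_B,t_B\in B$, and three boxes $H_A,H_B,H_0$ of order $D:=|\cG|+|X_A|^2$.
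\begin{itemize}
\item The box $H_A$ has a row for each $Y\in\cG$ and a column for each pair $\{u,v\}\subseteq X_A$. They meet unless $\{u,v\}\subseteq Y$. One end of this column is joined to $u$ and the other to $v$. The terminal $s_B$ is joined to the first node of every row.
\item The box $H_B$ is built in the same way from $X_B$ and $s_A$.
\item The box $H_0$ has a row and a column for each $Y\in\cG$. Row $Y$ and column $Y'$ meet unless $Y=Y'$. The last nodes of the rows are joined to $t_B$, and those of the columns to $t_A$.
\item For each $Y$, a {\em long} edge joins the last node of row $Y$ of $H_A$ to the first node of row $Y$ of $H_0$. Another joins the last node of row $Y$ of $H_B$ to the first node of column $Y$ of $H_0$.
\end{itemize}
Edges at terminals have length $1$. Long edges have length $\Lambda:=\ell_0+1$, where
\[
\ell_0:=r\big(3D(D+1)+D+4\big)+|X_A|(D+2).
\]
We have $|A|=|B|$ and $k\le(1+6/d)N+d+9$, and the graph has polynomial size. It remains to show that the required cover exists if and only if there is a packing of size at most $2r\Lambda+\ell_0$.

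Take such a packing. It has at most $2r$ long edges. No terminal is an inner node of a path, so each path stays in one slot. The only terminals adjacent to $H_0$ are $t_A$ and $t_B$, so their two paths each use a long edge. This accounts for all $2r$ long edges. The only terminal of $A$ adjacent to $H_B$ is $s_A$. Hence the path from $s_A$ uses a long edge, and so ends at $t_A$. Likewise $s_B$ is joined to $t_B$. Each of the other $|X_A|$ paths, without its end edges, joins two distinct ends of columns inside one box.

By Lemma~\ref{lem:box}, the size is at least $2r\Lambda+\ell_0$, and equality forces every path to cross its boxes along lines. Disjointness in $H_0$ then implies that the paths from $s_A$ and $s_B$ use lines with the same index $Y$. Disjointness in $H_A$ and $H_B$ implies that all elements paired in this slot lie in $Y$. The indices of the $r$ slots thus form a cover.

Conversely, let $Y_1,\dots,Y_r\in\cG$ be a cover. Assign each element that is not spare to a slot $i$ whose set $Y_i$ contains it. Distribute the spare elements so that each slot receives an even number of elements from each of $X_A$ and $X_B$. This is possible because both parts have even size and at least $r$ spare elements. In slot $i$, route the paths from $s_A$ and $s_B$ along the lines indexed by $Y_i$, and pair the assigned elements along columns. These paths are disjoint and have total length $2r\Lambda+\ell_0$.
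\end{proof}

\subsection{Other Path Packing via Jacobian}\label{sec:other}
The proof of Theorem~\ref{theo:main} applies to any family of packings for which we can compute
\begin{equation}\label{eq:general}
\sum_{\cP}c_{\cP}\,y(\cP)\,h_{\cP},
\end{equation}
where the sum is over the family and the $c_{\cP}$ are nonzero elements of $\F$ that do not depend on the $a_e$. Deleting an edge $e$ amounts to setting $a_e=0$. We give some such families, and then show where fixed-parameter tractability ends.

\paragraph{Prescribed numbers of paths.}
The exponential factor need only depend on the number of paths. The next theorem includes the problem of \cite{CD}, which is the case in which all terminals are used.

\begin{theo}\label{theo:numbers}
Let $A,B\subseteq V$ be disjoint sets of any size, and let $\alpha,\beta,\gamma$ be nonnegative integers with sum $\tau$. A shortest set of node-disjoint paths consisting of $\alpha$ $A$-paths, $\beta$ $B$-paths and $\gamma$ paths between $A$ and $B$ can be found by a randomized algorithm in $4^{\tau}n^{O(1)}$ time and polynomial space.
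\end{theo}

\begin{proof}
We may assume that $2\tau\le n$. Attach a new leaf to each terminal, and make the leaf a terminal in its place. This adds $2\tau$ to every size, and ensures that no path has a terminal as an inner node. Take
\[
K:=\F[x,\rho,\sigma]/(x^{L+1},\rho^{2\tau+1},\sigma^{\tau+1}).
\]
Put $(q_s,\rho_s):=(0,\rho)$ for $s\in A$ and $(q_s,\rho_s):=(1+\sigma,1)$ for $s\in B$. Then $1+q_s+q_t$ is $\sigma$ for a path between $A$ and $B$, and $1$ for the other paths.

We use a Vandermonde substitution, as in \cite{BDH,EKW}. Choose distinct $b_s\in\F$ for $s\in T$. Let $\Psi\in K[\theta_1,\dots,\theta_{2\tau}]$ be obtained from $\Phi$ by substituting
\[
z_s:=\rho_s\sum_{j=1}^{2\tau}b_s^{\,j-1}\theta_j .
\]
Each $z_s^2$ becomes a linear combination of the $\theta_j^2$. Hence only the monomials $z^S$ with $|S|=2\tau$ contribute to the coefficient of $\theta_1\cdots\theta_{2\tau}$. Such a monomial contributes $\rho^{|S\cap A|}$ times the permanent of $(b_s^{\,j-1})_{s\in S,\,j\le2\tau}$. In characteristic two, this permanent is a nonzero Vandermonde determinant.

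By Lemma~\ref{lem:gen}, the coefficient of $\rho^{2\alpha+\gamma}\sigma^{\gamma}\theta_1\cdots\theta_{2\tau}$ in $\Psi$ is therefore a sum of the form (\ref{eq:general}) over exactly the required packings. Lemmas~\ref{lem:sieve} and~\ref{lem:eval} compute it from $2^{2\tau}$ values of $\Psi$.
\end{proof}

\paragraph{Parity and several pairs of sets.}
Hirai and Namba also found two disjoint paths of minimum odd total length, using four hafnians. In our setting such a constraint can be imposed for any number of paths.

\begin{prop}
Let a set $T$ of $k$ terminals be partitioned into $A_1,B_1,\dots,A_r,B_r$. Consider the $T$-packings in which no path joins $A_i$ to $B_i$ for any $i$. A shortest one of odd size, and a shortest one of even size, can be found by a randomized algorithm in $2^kn^{O(1)}$ time.
\end{prop}

\begin{proof}
We may assume that $r\le n$. Choose $b_1,\dots,b_r$ in distinct additive cosets of $\{0,1\}$ in $\F$. Put $q_s:=b_i$ on $A_i$ and $q_s:=b_i+1$ on $B_i$. Then $1+q_s+q_t$ vanishes exactly on the forbidden pairs. Each $h_{\cP}$ is a polynomial in $x^2$. By Lemma~\ref{lem:gen}, the terms of $[z^T]\,\Phi$ of odd degree in $x$ thus form a sum (\ref{eq:general}) over the allowed packings of odd size. The same holds for even degree and even size.
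\end{proof}

\paragraph{Hardness for three terminal sets.}
For disjoint sets $A,B,C$ of even size, a {\em perfect $(A+B+C)$-path packing} consists of $|A|/2$ $A$-paths, $|B|/2$ $B$-paths and $|C|/2$ $C$-paths, all node-disjoint.

\begin{theo}\label{theo:three}
Deciding whether there is a perfect $(A+B+C)$-path packing of at most a given size is {\rm W[1]}-hard with parameter $|A|+|B|+|C|$.
\end{theo}

\begin{proof}
We reduce from the problem of deciding whether a simple graph $G_0$ on $\{1,\dots,N\}$ has a clique of size $p\ge2$. Let $\Gamma$ have a node $(i,j)$ for each ordered pair of distinct $i,j\in\{1,\dots,p\}$. For each $i$, connect the nodes $(i,j)$ by a path. For $i<j$, add a {\em cross edge} between $(i,j)$ and $(j,i)$. Then $\Gamma$ has maximum degree at most three.

Let $\Gamma'$ be obtained by subdividing every edge of $\Gamma$ twice, and let $r=O(p^2)$ be its number of edges. On each cross edge, call one of the two new nodes a {\em test node}. A labeling of the edges of $\Gamma'$ by $1,\dots,N$ is {\em consistent} if the two labels at each test node are adjacent in $G_0$, and the labels at every other node are equal. A consistent labeling exists if and only if $G_0$ has a clique of size $p$.

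We color the edges of $\Gamma'$ with $A,B,C$ so that adjacent edges have different colors and each subdivided edge of $\Gamma$ carries all three colors. To do so, subdivide every edge of $\Gamma$ only once. The result is bipartite, so it has a proper $3$-edge-coloring by K\H{o}nig's theorem. Give the two colors on an edge of $\Gamma$ to its outer edges in $\Gamma'$, and the third color to its middle edge.

For each node $v$ of $\Gamma'$, take a box $H_v$ of order $2N+1$. One edge at $v$ is given $N$ rows of $H_v$, and every other edge at $v$ is given $N$ columns of its own. The lines of each edge are labeled $1,\dots,N$. At a test node, a row and a column meet unless their labels are adjacent in $G_0$. At any other node, they meet unless their labels are equal.

For each edge $e$ at $v$, add a terminal $s_{v,e}$ to the set named by the color of $e$. Join it by edges of length $1$ to the first nodes of the lines of $e$ in $H_v$. For each edge $e=uv$ and each label, join the last nodes of the two lines of $e$ in $H_u$ and $H_v$ with that label by a {\em long} edge. Let $\ell_0$ be the sum, over all terminals $s_{v,e}$, of one plus the length of a line of $e$ in $H_v$. Long edges have length $\Lambda:=\ell_0+1$. There are $2r$ terminals.

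A consistent labeling gives a packing of size $r\Lambda+\ell_0$: for each $e=uv$, join $s_{u,e}$ to $s_{v,e}$ along the lines that carry the label of $e$.

Conversely, take a perfect packing of size at most $r\Lambda+\ell_0$. The terminals at one box have different colors, so each of the $r$ paths uses a long edge. By the bound on the size, each uses exactly one. Thus each path joins terminals of the same color at adjacent nodes of $\Gamma'$.

Let $u,u',v',v$ be a subdivided edge of $\Gamma$. The color of $uu'$ does not occur at $v'$, so $s_{u',uu'}$ is joined to $s_{u,uu'}$. In the same way $s_{v',vv'}$ is joined to $s_{v,vv'}$. Over all edges of $\Gamma$, these paths use up the terminals at the original nodes. Hence $s_{u',u'v'}$ is joined to $s_{v',u'v'}$.

So for every edge $e=uv$ of $\Gamma'$, one path joins $s_{u,e}$ to $s_{v,e}$ through a long edge of $e$. Inside each of $H_u$ and $H_v$, it connects a first node and a last node of lines of $e$. By Lemma~\ref{lem:box} and the bound on the size, both pieces are lines. They have the same label, which we give to $e$. At each node the chosen row is disjoint from the chosen columns, so this labeling is consistent.
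\end{proof}

\begin{thebibliography}{99}

\bibitem{Abd}
A. Abdesselam: A physicist's proof of the Lagrange--Good multivariable inversion formula, arXiv:math/0208174, (2002).

\bibitem{BNRZ}
M. Bentert, A. Nichterlein, M. Renken and P. Zschoche: Using a geometric lens to find $k$-disjoint shortest paths, {\it SIAM Journal on Discrete Mathematics} 37, (2023), 1674--1703.

\bibitem{Bj}
A. Bj\"orklund: Determinant sums for undirected Hamiltonicity, {\it SIAM Journal on Computing} 43, (2014), 280--299.

\bibitem{BHplanar}
A. Bj\"orklund and T. Husfeldt: Counting shortest two disjoint paths in cubic planar graphs with an NC algorithm, {\it Proceedings of ISAAC}, (2018).

\bibitem{BH}
A. Bj\"orklund and T. Husfeldt: Shortest two disjoint paths in polynomial time, {\it SIAM Journal on Computing} 48, (2019), 1698--1710.

\bibitem{BHKaski}
A. Bj\"orklund, T. Husfeldt and P. Kaski: The shortest even cycle problem is tractable, {\it Proceedings of STOC}, (2022).

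\bibitem{BHKoivisto}
A. Bj\"orklund, T. Husfeldt and M. Koivisto: Set partitioning via inclusion--exclusion, {\it SIAM Journal on Computing} 39, (2009), 546--563.

\bibitem{BDH}
C. Brand, H. Dell and T. Husfeldt: Extensor-coding, {\it Proceedings of STOC}, (2018).

\bibitem{CD}
S. Chakraborty and S. Datta: A parallel algorithm for the odd two-face shortest $k$-disjoint path problem, arXiv:2503.16336, (2025).

\bibitem{CCLMW}
B. Chen, B. Cui, H. Li, X. Miao and H. Wang: Fast odd-permutation sums in characteristic two and shortest even directed cycles, arXiv:2609.12021, (2026).

\bibitem{CMZ}
L. Chen, Y. Mao and G. Zhang: Refuting the Set Cover Conjecture via decision sparsification, arXiv:2612.05587, (2026).

\bibitem{CX}
R. Curticapean and M. Xia: Parameterizing the permanent: genus, apices, minors, evaluation mod $2^k$, {\it Proceedings of FOCS}, (2015).

\bibitem{EKW}
E. Eiben, T. Koana and M. Wahlstr\"om: Determinantal sieving, {\it Proceedings of SODA}, (2024).

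\bibitem{Gallai}
T. Gallai: Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen, {\it Acta Mathematica Academiae Scientiarum Hungaricae} 12, (1961), 131--173.

\bibitem{Good}
I. J. Good: Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, {\it Proceedings of the Cambridge Philosophical Society} 56, (1960), 367--380.

\bibitem{HN}
H. Hirai and H. Namba: Shortest $(A+B)$-path packing via hafnian, {\it Algorithmica} 80, (2018), 2478--2491; arXiv:1603.08073.

\bibitem{KKN}
T. Koana, S. Kumabe and J. Nederlof: Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers, arXiv:2612.05927, (2026).

\bibitem{Schwartz}
J. T. Schwartz: Fast probabilistic algorithms for verification of polynomial identities, {\it Journal of the ACM} 27, (1980), 701--717.

\bibitem{Slivkins}
A. Slivkins: Parameterized tractability of edge-disjoint paths on directed acyclic graphs, {\it SIAM Journal on Discrete Mathematics} 24, (2010), 146--157.

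\bibitem{Wa}
M. Wahlstr\"om: Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem, {\it Proceedings of STACS}, (2013).

\bibitem{ZX}
J. Zhao and M. Xiao: Algorithms for minimum-sum disjoint paths in undirected graphs, arXiv:2612.20867, (2026).

\bibitem{Zippel}
R. Zippel: Probabilistic algorithms for sparse polynomials, {\it Proceedings of EUROSAM}, Lecture Notes in Computer Science 72, (1979), 216--226.

\end{thebibliography}
\end{document}
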